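\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mbd}{\mathbf{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\sgn}{sgn}

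\begin{document}

\title[Median geometry: hyperbolic spaces and lattices]{Median geometry for hyperbolic spaces of all dimensions and for uniform lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every real hyperbolic space, of finite or infinite dimension, is at Hausdorff distance less than $4/5$ from its associated median space. This answers a question of Chatterji and Dru\c{t}u, and the constant cannot be lowered below $0.658$. We also prove the converse of their theorem on lattices: a uniform lattice of isometries of a symmetric space of non-compact type acts geometrically on a median space if and only if the symmetric space is a product of real hyperbolic spaces. In particular, uniform lattices in $SU(n,1)$, $n\geq2$, have no such action, even on median spaces of infinite rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

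\textbf{1.a. Real hyperbolic spaces and their median spaces.}\quad A metric space is \emph{median} if, given three points, exactly one point lies metrically between each two of them. Real trees, $L^1$-spaces and vertex sets of CAT(0) cube complexes are the standard examples. A space with measured walls $X$ embeds isometrically in a canonical median space $\mm(X)$ \cite{CDH}, which can be much larger than $X$.

Chatterji and Dru\c{t}u \cite[Theorem 1.2]{CD} determined when $\mm(X)$ stays within bounded distance of $X$, under two hypotheses. The half-spaces must be quasi-convex, and $X$ must be \emph{$\mu$-locally finite}: the measure of the set of walls cutting a ball is bounded in terms of the radius. The distance is then finite exactly when $X$ has medians up to a bounded additive error. Their main example is the real hyperbolic space $\HH^n$ with $n$ finite. The bound they obtain depends on $n$, and the explicit bound given recently by Zhou \cite{Zhou} grows faster than exponentially with $n$.

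In infinite dimension local finiteness fails, and they ask whether the conclusion survives \cite[\S 1.d]{CD}. This hypothesis cannot simply be deleted from their theorem (Example \ref{ex:ball}). Nevertheless the answer is positive, with one constant for all dimensions.

\begin{thm}\label{thm:distance}
Let $n\geq 1$ be any cardinal. The real hyperbolic space $\HH^n$ has an $\Isom(\HH^n)$-invariant structure of measured walls which induces the hyperbolic metric, and which is the usual one when $n$ is finite. The Hausdorff distance $D_n$ between $\HH^n$ and $\mm(\HH^n)$ satisfies the following.
\begin{enumerate}
\item\label{upper} $D_n<4/5$ for every $n$.
\item\label{lower} $D_n\geq \artanh(1/\sqrt3)=0.658\ldots$ for $n$ infinite, and $\liminf_{n\to\infty}D_n\geq\artanh(1/\sqrt3)$ over finite $n$.
\end{enumerate}
\end{thm}

\begin{cor}
Every isometric action of a group on $\HH^\infty$ extends to an isometric action on a Gromov hyperbolic median space, in which $\HH^\infty$ is $4/5$-dense.
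\end{cor}

\medskip

\textbf{1.b. Medianizable lattices.}\quad We call an isometric action of a discrete group \emph{geometric} if it is metrically proper and the translates of some compact set cover the space. On a proper metric space this means properly discontinuous and cocompact. Following \cite{CD}, a group is \emph{medianizable} if it has a geometric action on a median space, with no restriction on the rank. The main application in \cite{CD} is that uniform lattices of products of real hyperbolic spaces are medianizable. We prove that no other symmetric space of non-compact type has a medianizable uniform lattice.

\begin{thm}\label{thm:lattices}
Let $\Gamma$ be a group acting geometrically on a symmetric space $X$ of non-compact type. Then $\Gamma$ is medianizable if and only if every irreducible factor of $X$ is a real hyperbolic space.
\end{thm}

\begin{cor}
Uniform lattices in $SU(n,1)$, $n\geq 2$, are not medianizable.
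\end{cor}

Factors whose isometry group has Property (T) are excluded by \cite{CDH}, so the new content concerns complex hyperbolic factors. It is shown in \cite[\S 6]{CD} that the Riemannian metric of $\HH^n_\C$ is not a wall metric, and that its snowflakes are not within bounded distance of a median space. This leaves open the possibility that a lattice acts on some other median space. Delzant and Gromov \cite{DG} and Delzant and Py \cite{DP} ruled out geometric actions on CAT(0) cube complexes, and Fioravanti \cite{Fio} ruled out median spaces of finite rank for irreducible lattices in products. Infinite rank really does allow more actions, since by \cite{CD,Fio} irreducible uniform lattices in $SO(n_1,1)\times SO(n_2,1)$ act geometrically only in infinite rank. Note also that no quasi-isometry invariant can prove the corollary, as every hyperbolic group is quasi-isometric to a CAT(0) cube complex \cite{HW}.

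\medskip

\textbf{1.c. The methods.}\quad Zhou \cite{Zhou} describes the points of $\mm(\HH^n)$ by odd Lipschitz functions on the sphere $S^{n-1}$. We use a Gaussian version of this description, which makes sense in every dimension. After a balancing argument in the manner of Hersch \cite{Her}, the function has no Hermite component of degree less than three. Gaussian isoperimetry then gives the upper bound in Theorem \ref{thm:distance}, and cubic polynomials give the lower bound.

For Theorem \ref{thm:lattices} we borrow from the theory of K\"ahler groups \cite{NR,DG,DP} the idea of turning a cut into a pluriharmonic function. Two difficulties are specific to median spaces. First, a wall need not have a useful stabilizer, so we integrate over all walls at once. Second, the walls of a median space are not known to be $\mu$-locally finite, and a half-space might a priori be dense. Proposition \ref{prop:shadows} shows that, in a proper space with a cocompact action, many walls nevertheless separate two open sets at infinity.

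\medskip

\textbf{1.d. Open questions.}\quad We do not determine the best constant in Theorem \ref{thm:distance}.

\begin{quest}
Is $D_n=\artanh(1/\sqrt3)$ when $n$ is infinite?
\end{quest}

Kim \cite{Kim} proved that non-uniform lattices of rank one symmetric spaces other than $\HH^n$ are not coarse median, so they are not medianizable either. Among lattices in non-compact simple Lie groups, only the following case remains.

\begin{quest}
Which non-uniform lattices in $SO(n,1)$ are medianizable?
\end{quest}

\medskip

\textbf{1.e. Plan of the paper.}\quad Section \ref{sec:prelim} collects background. Section \ref{sec:gauss} constructs the walls of $\HH^n$, and Section \ref{sec:distance} proves Theorem \ref{thm:distance}. The last two sections do not depend on these two. Section \ref{sec:shadows} studies walls in proper median spaces, and Section \ref{sec:complex} proves Theorem \ref{thm:lattices}.

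\section{Median spaces and measured walls.}\label{sec:prelim}

A \emph{wall} of a set $X$ is a partition $\{h,h^c\}$ into two \emph{half-spaces}. A structure of \emph{measured walls} \cite{CMV} is a set $\ww$ of walls with a measure $\mu$, such that the set $\ww(x|y)$ of walls separating two points is always measurable and of finite measure. The \emph{wall metric} is $\mu(\ww(x|y))$. We write $\ww(x|y,z)$ for the set of walls separating $x$ from both $y$ and $z$.

\begin{defn}[\cite{CDH}]
An \emph{admissible section} is a set $\tau$ of half-spaces containing exactly one side of each wall, and such that $h\in\tau$ and $h\subseteq h'$ imply $h'\in\tau$. A point $x$ is identified with the section formed by the half-spaces containing it. The median space $\mm(X)$ consists of the admissible sections that differ from a point of $X$ on a measurable set of walls of finite measure. The distance between two sections is the measure of the set of walls where they differ, and sections at distance zero are identified.
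\end{defn}

Automorphisms of the space with measured walls act on $\mm(X)$ by isometries.

\begin{exmp}\label{ex:ball}
Let $X$ be the set of subsets of $\N$ with at most two elements, with half-spaces $\{A: i\in A\}$, $i\in\N$, and their complements, and with the counting measure. As $X$ is bounded, it has medians up to bounded error and quasi-convex half-spaces. Any two walls cross, so every finite subset of $\N$ defines a point of $\mm(X)$, and $\mm(X)$ is unbounded.
\end{exmp}

Let now $M$ be a median space. We denote by $I(p,q)$ the set of points between $p$ and $q$, and by $m(p,q,z)$ the median point. By \cite[Section 5]{CDH}, $M$ has a structure of measured walls, invariant under isometries, whose half-spaces are convex and whose wall metric is the metric of $M$. The point $m(p,q,z)$ lies on the same side of each wall as the majority of $p,q,z$. Hence $m$ is $1$-Lipschitz in each variable, and
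\begin{equation}\label{eq:gromov}
\mu(\ww(q|p,z))=\tfrac12\big(\dist(q,p)+\dist(q,z)-\dist(p,z)\big).
\end{equation}
This quantity is $1$-Lipschitz in each variable and vanishes when $q\in I(p,z)$.

\begin{defn}
A metric space is \emph{uniformly totally bounded} if for all $R,\varepsilon>0$ there is $K(R,\varepsilon)$ such that each closed ball of radius $R$ can be partitioned into at most $K(R,\varepsilon)$ sets of diameter at most $\varepsilon$.
\end{defn}

\begin{lem}\label{lem:svarc}
If a finitely generated group $\Gamma$ acts geometrically on a median space $M$, then $M$ is uniformly totally bounded and orbit maps $\Gamma\to M$ are quasi-isometries.
\end{lem}

\begin{proof}
Balls of a given radius are covered by a bounded number of translates of one compact set, which gives the first assertion. Since $\Gamma$ is finitely generated, there is $r>0$ such that any $p,q\in M$ are joined by a chain $p=z_0,\dots,z_k=q$ with steps at most $r$. Put $b_0=p$ and $b_i=m(b_{i-1},z_i,q)$. Then $b_k=q$ and $b_i\in I(b_{i-1},q)$, so $\sum\dist(b_{i-1},b_i)=\dist(p,q)$. Also $b_{i-1}=m(b_{i-1},z_{i-1},q)$, so $\dist(b_{i-1},b_i)\leq r$. After discarding points we obtain a chain with at most $\dist(p,q)/r+1$ steps, each at most $2r$. The usual proof of the \v{S}varc--Milnor lemma now applies.
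\end{proof}

\section{Gaussian walls in real hyperbolic spaces.}\label{sec:gauss}

Let $E$ be a real Hilbert space of dimension $n$. We use the Klein model, so $\HH^n$ is the open unit ball of $E$, geodesics are straight segments, and $\dist(0,x)=\artanh|x|$.

Let $E^\#\supseteq E$ be the space of all linear forms on $E$, continuous or not, with the $\sigma$-algebra generated by the evaluations. Kolmogorov's extension theorem, applied to an algebraic basis, gives a probability measure $\PP$ on $E^\#$ for which $(g(x))_{x\in E}$ is a centred Gaussian family with covariance $\langle x,y\rangle$. We write $\EE$ for the expectation. For a finite dimensional subspace $V$ of $E$ we have $E^\#=V\times(V^\perp)^\#$, and $\PP$ is a product measure whose first factor is the standard Gaussian measure of $V$.

\begin{defn}
For $(g,u)\in E^\#\times\R$ set
$$h(g,u)=\{x\in\HH^n: g(x)>u\},\qquad d\nu(g,u)=\sqrt{\pi/2}\;e^{u^2/2}\,d\PP(g)\,du .$$
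The walls of $\HH^n$ are the pairs $\{h(g,u),h(g,u)^c\}$, and $\mu$ is the image of $\nu$. A set of walls is measurable when its preimage is.
\end{defn}

The trivial wall $\{\emptyset,\HH^n\}$ occurs in this family. It plays no role, since all admissible sections agree on it. We will often use the inclusion
\begin{equation}\label{eq:nested}
h(g,u)\subseteq h(g+v,u')\qquad\text{for } v\in E \text{ and } u'\leq u-|v|.
\end{equation}

\begin{lem}\label{lem:crofton}
The measure $\mu$ is invariant under $\Isom(\HH^n)$, and its wall metric is the hyperbolic metric.
\end{lem}

\begin{proof}
The isometry group is generated by the orthogonal group of $E$, which preserves $\PP$, and the translations along diameters. Fix a unit vector $e$ and write $g=(g_1,g')$ with $g_1=g(e)$, so that
$$d\nu=\tfrac12\,e^{(u^2-g_1^2)/2}\,dg_1\,du\,d\PP(g').$$
The translation of length $t$ along $\R e$ acts on the parameters of half-spaces by
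\begin{equation}\label{eq:boost}
(g_1,g',u)\mapsto(g_1\cosh t+u\sinh t,\;g',\;g_1\sinh t+u\cosh t).
\end{equation}
This map preserves $u^2-g_1^2$ and $dg_1\,du$, hence $\nu$.

Put $x_t=(\tanh t)e$. A wall separates two of these points only if $|u|<|g_1|$. On that region write $(g_1,u)=(\rho\cosh s,\rho\sinh s)$ with $\rho\neq0$. The wall then crosses the diameter at $x_s$, and
\begin{equation}\label{eq:polar}
d\nu=ds\cdot\tfrac12|\rho|e^{-\rho^2/2}\,d\rho\,d\PP(g').
\end{equation}
The factor after $ds$ is a probability measure, so $\mu(\ww(x_t|x_{t'}))=|t-t'|$.
\end{proof}

When $n$ is finite, $\mu$ is thus a locally finite invariant measure on the homogeneous space of non-trivial walls. By uniqueness it is the Crofton measure used in \cite{CD,Zhou}.

\begin{notation}
Put $F(t)=\sqrt{\pi/2}\int_0^te^{u^2/2}du$. For measurable functions $\phi,\psi$ on $E^\#$ let
$$\mbd(\phi,\psi)=\EE\,|F(\phi)-F(\psi)|,$$
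which is the $\nu$-measure of the region between their graphs. For $\tau\in\mm(\HH^n)$ let $\phi_\tau(g)=\sup\{u:h(g,u)\in\tau\}$. For a point $x\in\HH^n$ this gives $\phi_x(g)=g(x)$.
\end{notation}

\begin{lem}\label{lem:functions}
The function $\phi_\tau$ is measurable, odd and almost everywhere finite, and $\phi_\tau(g+v)\geq\phi_\tau(g)-|v|$ for all $g\in E^\#$ and $v\in E$. Moreover $\dist(\tau,\tau')=\mbd(\phi_\tau,\phi_{\tau'})$.
\end{lem}

\begin{proof}
The set $\{(g,u):h(g,u)\in\tau\}$ differs from $\{u<0\}$ by a measurable set of finite measure. By admissibility it lies between $\{u<\phi_\tau(g)\}$ and $\{u\leq\phi_\tau(g)\}$. This gives measurability, finiteness and the distance formula. The inequality follows from \eqref{eq:nested}. Finally let $u<u'$. The half-spaces $h(g,u)$ and $h(-g,-u')$ cover $\HH^n$, so at least one is in $\tau$. The half-spaces $h(g,u')$ and $h(-g,-u)$ are disjoint, so at most one is in $\tau$. Hence $\phi_\tau(-g)=-\phi_\tau(g)$.
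\end{proof}

\begin{lem}\label{lem:convex}
For $\tau\in\mm(\HH^n)$, the function $x\mapsto\dist(\tau,x)$ is convex along geodesics of $\HH^n$.
\end{lem}

\begin{proof}
By invariance it suffices to consider the geodesic $x_t$, with the coordinates \eqref{eq:polar}. Fix $(\rho,g')$. As $s$ varies, the corresponding half-spaces form a monotone family, by \eqref{eq:nested}. So $\tau$ changes side at a single value $s_0(\rho,g')\in[-\infty,\infty]$, and it differs from $x_t$ for $s$ between $s_0$ and $t$. Thus $\dist(\tau,x_t)$ is an average of the convex functions $|t-s_0|$, plus a constant coming from the walls with $|u|\geq|g_1|$.
\end{proof}

\section{The distance to the associated median space.}\label{sec:distance}

In the next two lemmas $n$ is finite, and $g$ is a standard Gaussian vector in $\R^n$.

\begin{lem}\label{lem:balance}
Let $\phi:\R^n\to\R$ be odd and $r$-Lipschitz, with $r<1$. There exist $x\in\HH^n$ and an odd $1$-Lipschitz function $\psi$ such that $\EE[\psi(g)g]=0$ and $\mbd(\phi,\phi_x)=\mbd(\psi,0)$.
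\end{lem}

\begin{proof}
For $a\in\HH^n$ let $T_a$ be the translation along a diameter that sends $0$ to $a$, and let $L_a$ be the corresponding linear map \eqref{eq:boost} of $\R^n\times\R$. It depends continuously on $a$, and preserves $\nu$, the form $u^2-|g|^2$ and the cone $\{u\geq|g|\}$. It sends the graph of $\phi_x$ to the graph of $\phi_{T_ax}$.

The graph of $\phi$ is symmetric about the origin, any two of its points satisfy $|u-u'|\leq|g-g'|$, and it meets every line whose direction satisfies $|u|>|g|$. These properties are preserved by $L_a$. So the image of the graph is the graph of an odd $1$-Lipschitz function $\psi_a$, and subgraph is sent to subgraph. The relation $u=\psi_a(g)$ is closed in $(a,g,u)$ and $|\psi_a(g)|\leq|g|$. Hence $\psi_a(g)$ and $b(a)=\EE[\psi_a(g)g]$ are continuous in $a$.

Since $|\phi(g)|\leq r|g|$, each point of the graph of $\phi$ lies on the graph of some $\phi_x$ with $|x|\leq r$. So for each $g$ we have $\psi_a(g)=\langle g,y\rangle$ for some $y$ in $T_a\{|x|\leq r\}$. This set is a hyperbolic ball of fixed radius about $a$, so its Euclidean diameter $\varepsilon(a)$ tends to $0$ as $|a|\to1$. As $|b(a)-a|\leq n\,\varepsilon(a)$, the map $b$ extends continuously to the closed ball by the identity on the sphere. By Brouwer's theorem $b(a)=0$ for some $a$. Take $\psi=\psi_a$ and $x=T_a^{-1}0$.
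\end{proof}

\begin{lem}\label{lem:estimate}
If $\psi:\R^n\to\R$ is odd and $1$-Lipschitz and $\EE[\psi(g)g]=0$, then $\mbd(\psi,0)\leq0.79$.
\end{lem}

\begin{proof}
The Hermite expansion $\psi=\sum\psi_j$ has no term of degree $0$, $1$ or $2$. Therefore
$$3\,\EE\psi^2\leq\sum j\,\EE\psi_j^2=\EE|\nabla\psi|^2\leq1 .$$
Put $Q(t)=\int_t^\infty e^{-s^2/2}ds$, and define $k(u)$ for $u\geq0$ by $\sqrt{2\pi}\,\PP(\psi>u)=Q(u+k(u))$. As $\psi$ is odd, $k(0)\geq0$. The Gaussian isoperimetric inequality \cite{Bor} says that the $s$-neighbourhood of a set has at least the measure of the $s$-neighbourhood of a half-space of the same measure. Applied to $\{\psi\leq u\}$, it shows that $k:[0,\infty)\to[0,\infty]$ is non-decreasing. We have
\begin{gather}
\mbd(\psi,0)=\int_0^\infty e^{u^2/2}\,Q(u+k(u))\,du,\label{eq:D}\\
\int_0^\infty u\,Q(u+k(u))\,du=\frac{\sqrt{2\pi}}4\,\EE\psi^2\leq\frac{\sqrt{2\pi}}{12}<0.209.\label{eq:moment}
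\end{gather}

Let $u_0=2/5$, let $c=e^{u_0^2/2}/u_0=2.708\ldots$, and let $w(u)=e^{u^2/2}-cu$. This function is strictly convex and $w(7/4)<0$. So it has two zeros, $u_0$ and some $u_1>7/4$, and it is negative exactly between them. For $a>0$ put
$$\Lambda(a)=\int_{u_0}^\infty w(u)\,Q(u+a)\,du,\qquad \Lambda(\infty)=\lim_{a\to\infty}\Lambda(a)=0 .$$
We need the values of three explicit integrals, given here to within $10^{-3}$:
\begin{equation}\label{eq:numbers}
\begin{gathered}
\int_0^{7/4}u\,Q(u+\tfrac12)\,du\approx0.241,\qquad\int_0^{u_0}w(u)\,Q(u)\,du\approx0.218,\\
\Lambda(\tfrac12)=\int_{1/2}^\infty e^{-s^2/2-u_0s}\,\frac{ds}s-c\int_{u_0}^\infty u\,Q(u+\tfrac12)\,du\approx0.562-0.591 .
\end{gathered}
\end{equation}

Let $a=k(u_1)$. If $a\leq1/2$, then $k\leq1/2$ on $[0,7/4]$, and the first value in \eqref{eq:numbers} contradicts \eqref{eq:moment}. Hence $a>1/2$. On $[u_0,u_1]$ we have $w\leq0$ and $k\leq a$, while on $[u_1,\infty)$ we have $w\geq0$ and $k\geq a$. In both ranges $w(u)Q(u+k(u))\leq w(u)Q(u+a)$. On $[0,u_0]$ we have $w\geq 0$ and $k\geq0$. Writing $e^{u^2/2}=cu+w(u)$ in \eqref{eq:D}, we obtain
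$$\mbd(\psi,0)\leq0.209\,c+0.219+\Lambda(a)\leq 0.79+\Lambda(a).$$

It remains to see that $\Lambda(a)\leq0$. The derivative $\Lambda'(a)$ has the sign of
$$-\int_{u_0}^\infty w(u)\,e^{-u^2/2}\,e^{-a(u-u_1)}\,du,$$
and this expression increases with $a$, because $(u-u_1)w(u)\geq0$ for $u\geq u_0$. So $\Lambda'$ can change sign only from negative to positive, and $\Lambda(a)\leq\max\{\Lambda(\frac12),\Lambda(\infty)\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}\eqref{upper}]
Let $n$ be arbitrary, let $\tau\in\mm(\HH^n)$, and put $\phi=\phi_\tau$. Then $F(\phi)$ is integrable, and so is $\phi$. Being measurable, $\phi$ depends on countably many evaluations. So there are finite dimensional subspaces $V_1\subseteq V_2\subseteq\cdots$ of $E$ such that $\phi(g)$ is a measurable function of the restrictions $g|_{V_j}$. Define $\phi_j$ on $V_j$ by
$$\phi_j(v)=(1-1/j)\int_{(V_j^\perp)^\#}\phi(v,g')\,d\PP(g').$$
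By Lemma \ref{lem:functions} it is odd and $(1-1/j)$-Lipschitz. Viewed as functions on $E^\#$, the $\phi_j$ converge to $\phi$ almost surely, by the martingale convergence theorem. The function $|F|$ is even and convex, so $|F(\phi_j)|$ is bounded by a conditional expectation of $|F(\phi)|$. The sequence $F(\phi_j)$ is therefore uniformly integrable, and $\mbd(\phi_j,\phi)\to0$.

Lemmas \ref{lem:balance} and \ref{lem:estimate} give points $y_j\in V_j\cap\HH^n$ with $\mbd(\phi_j,\phi_{y_j})\leq0.79$. Hence $\dist(\tau,\HH^n)\leq0.79$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}\eqref{lower}]
Fix $0<r<1$, and suppose that $E$ contains $V=\R^{3N}$. On $V$ define
$$P(g)=\sum_{i=1}^Ng_{3i-2}\,g_{3i-1}\,g_{3i},\qquad\phi(g)=r\,\sgn(P(g))\,\inf\{|g-v|:P(v)=0\}.$$
The function $\phi$ is odd, homogeneous of degree one and $r$-Lipschitz. Extend it to $E^\#$ by restricting forms to $V$. Let $\tau$ consist of the half-spaces $h(g,u)$ with $u<\phi(g)$ and the half-spaces $h(g,u)^c$ with $u\geq\phi(g)$.

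We claim that any two members of $\tau$ intersect, which implies that $\tau$ is an admissible section. Each member contains a set $\{x\in V:|x|\leq r,\ \langle g,x\rangle\geq\phi(g)\}$ with $g\in V$. By the minimax theorem, the sets given by $g$ and $g'$ intersect provided that
$$r\,|\lambda g+(1-\lambda)g'|\geq\lambda\phi(g)+(1-\lambda)\phi(g')\qquad\text{for all }\lambda\in[0,1].$$
The right-hand side equals $\phi(\lambda g)-\phi(-(1-\lambda)g')$, so the claim holds. By Gaussian isoperimetry $\PP(\phi>u)\leq\PP(rg_1>u)$ for $u\geq 0$, so $\mbd(\phi,0)<\infty$. Thus $\tau\in\mm(\HH^n)$ and $\phi_\tau=\phi$.

Consider the finite group of orthogonal maps that change an even number of signs in each triple of coordinates and act as $\pm1$ on $V^\perp$. It fixes $\tau$, and the Euclidean barycentre of each of its orbits is $0$. By Lemma \ref{lem:convex} the sublevel sets of $\dist(\tau,\cdot)$ are convex, so $0$ is a nearest point to $\tau$. Hence
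\begin{equation}\label{eq:lower}
D_n\geq\mbd(\phi,0)=\sqrt{2\pi}\int_0^\infty e^{u^2/2}\,\PP(\phi>u)\,du\qquad\text{for all }n\geq3N.
\end{equation}

For $|v|\leq t$ we have $|P(g+v)-P(g)|\leq t\,|\nabla P(g)|+t^2\max_i|g_i|+t^3$. So $\phi(g)>rt$ as soon as $P(g)$ exceeds the right-hand side. As $N\to\infty$, the variable $P/\sqrt N$ converges in law to a standard Gaussian variable $Z$, while $|\nabla P|/\sqrt N\to\sqrt3$ and $\max_i|g_i|/\sqrt N\to0$ in probability. Therefore $\liminf\PP(\phi>u)\geq\PP(rZ/\sqrt3>u)$ for $u>0$. By Fatou's lemma, the lower limit of the right-hand side of \eqref{eq:lower} is at least $\EE|F(rZ/\sqrt3)|$. By Lemma \ref{lem:functions} this is the distance from $0$ to a point of norm $r/\sqrt3$, that is $\artanh(r/\sqrt3)$. Now let $r\to1$.
\end{proof}

\section{Walls and shadows in proper median spaces.}\label{sec:shadows}

In this section $M$ is a uniformly totally bounded median space. For $p,q\in M$ put
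$$\cA(p,q)=\{\ww(q|a):a\in I(p,q)\}.$$
With the distance $\mu(A\vartriangle B)$, this family is isometric to $I(p,q)$. It contains the empty set, and it is stable under finite unions, since $\ww(q|a)\cup\ww(q|b)=\ww(q|m(a,b,p))$ for $a,b\in I(p,q)$. It also contains $\ww(q|p,z)=\ww(q|m(p,q,z))$ for every $z\in M$.

\begin{defn}
The interval $I(p,q)$ is \emph{$R$-thin} if $\min\{\mu(A\setminus B),\mu(B\setminus A)\}\leq R$ for all $A,B\in\cA(p,q)$.
\end{defn}

Thinness alone shows that a union of $N$ members of $\cA(p,q)$ of bounded measure has measure $O(\log N)$. We need to improve this to $o(\log N)$, and this is where compactness is used.

\begin{lem}\label{lem:unions}
For all $R,\eta>0$ there is a constant $C=C(M,R,\eta)$ with the following property. If $I(p,q)$ is $R$-thin and $A_1,\dots,A_N\in\cA(p,q)$ have measure at most $R$, then
$$\mu(A_1\cup\dots\cup A_N)\leq\eta\log N+C.$$
\end{lem}

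\begin{proof}
Let $K=K(R,\eta/4)$ and $\varepsilon=\eta/(32K)$. The $A_i$ lie in the ball of radius $R$ about the empty set. We can therefore select at most $K(R,\varepsilon)$ of them so that every $A_i$ is within $\varepsilon$ of a selected one. The union $Z$ of the selected sets satisfies $\mu(Z)\leq R\,K(R,\varepsilon)$ and $\mu(A_i\setminus Z)\leq\varepsilon$ for all $i$.

For a set of indices $S$ write $A_S=\bigcup_{i\in S}A_i$, and for $i\in S$ put $U_i=A_i\setminus(Z\cup A_{S\setminus\{i\}})$. These sets are disjoint. We claim that $s=\sum_{i\in S}\mu(U_i)$ is at most $\eta$.

Suppose that $s>\eta$, and let $J,J'$ be independent uniformly random subsets of $S$. By thinness, one of $A_J$ and $A_{S\setminus J}$ is within $R$ of their union $A_S$. So $A_J$ lies in the ball of radius $R$ about $A_S$ with probability at least $1/2$. Partition this ball into at most $K$ sets of diameter at most $\eta/4$. By the Cauchy--Schwarz inequality, $A_J$ and $A_{J'}$ lie in the same part with probability at least $1/(4K)$, and in that case $\mu(A_J\vartriangle A_{J'})\leq s/4$. On the other hand
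$$\mu(A_J\vartriangle A_{J'})\geq\sum_{i\in J\vartriangle J'}\mu(U_i),$$
and this sum has mean $s/2$ and variance at most $\varepsilon s/4$. By Chebyshev's inequality it is at most $s/4$ with probability at most $4\varepsilon/s<1/(8K)$. This contradiction proves the claim.

Thus every non-empty $S$ contains an index whose removal lowers $\mu(A_S\setminus Z)$ by at most $\eta/|S|$. Removing indices one at a time, we get $\mu(\bigcup A_i)\leq\mu(Z)+\eta(1+\frac12+\dots+\frac1N)$.
\end{proof}

\begin{defn}
Let $X$ be a rank one symmetric space of non-compact type, and let $\kappa\geq1$. A map $f:X\to M$ is \emph{$\kappa$-straight} if for all $x,x'\in X$
$$\kappa^{-1}\dist(x,x')-\kappa\leq\dist(fx,fx')\leq\kappa\dist(x,x')+\kappa,$$
and the Hausdorff distance between $f([x,x'])$ and $I(fx,fx')$ is less than $\kappa$. The \emph{shadow} $S(o,w)$ of $w\in X$ seen from $o\in X$ is the set of $x\in X$ such that the geodesic $[o,x]$ meets the open ball $B(w,1)$.
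\end{defn}

\begin{prop}\label{prop:shadows}
There is $\ell=\ell(X,M,\kappa)$ with the following property. Let $f:X\to M$ be $\kappa$-straight, and let $O\subseteq M$ have at most $e^{\kappa r}$ points in each closed ball of radius $r\geq1$. For $U\subseteq X$, let $O_f(U)$ be the set of points of $O$ at distance at most $\kappa$ from some point of $f(U)$. If $\dist(o,w)\geq\ell$, then a set of walls of positive measure separates $O_f(S(o,w))$ from $O_f(S(w,o))$.
\end{prop}

\begin{proof}
We start with two consequences of \eqref{eq:gromov}. First, if $x\in S(o,w)$ then $fw$ is within $3\kappa$ of $I(fo,fx)$. Hence
\begin{equation}\label{eq:onepoint}
\mu(\ww(fw|fo,z))\leq4\kappa\qquad\text{if }x\in S(o,w)\text{ and }\dist(z,fx)\leq\kappa.
\end{equation}
Second, each interval $I(fo,fw)$ is $4\kappa$-thin. Indeed, two of its points $a,b$ are within $\kappa$ of $fs,ft$ for some $s,t\in[o,w]$, say with $s\in[w,t]$. Then $fs$ is within $\kappa$ of $I(fw,ft)$, so the set $\ww(fw|a)\setminus\ww(fw|b)=\ww(a|fw,b)$ has measure at most $3\kappa$.

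Let $L\geq1$ be a large constant, fixed below, and let $\beta=(L-1)/\kappa-2\kappa$. We claim that for all $o,w\in X$ and every finite set $T\subseteq O_f(S(o,w))$,
\begin{equation}\label{eq:claim}
\mu\Big(\bigcup_{z\in T}\ww(fw|fo,z)\Big)\leq\beta.
\end{equation}
For $z\in T$ choose $x_z\in S(o,w)$ with $\dist(z,fx_z)\leq\kappa$. We argue by induction on the least integer $j\geq1$ such that $\dist(o,x_z)\leq\dist(o,w)+jL$ for all $z\in T$.

Let $T_0$ be the set of $z\in T$ with $\dist(o,x_z)\leq\dist(o,w)+L$. Let $w_1,\dots,w_N$ be a maximal $1$-separated set of points of $S(o,w)$ at distance exactly $\dist(o,w)+L$ from $o$. The points $w_i$, and the points $x_z$ with $z\in T_0$, all lie in $B(w,L+2)$. Hence $N+|T_0|\leq e^{C_1L}$, with $C_1$ depending only on $X$ and $\kappa$. Every other $x_z$ lies in one of the shadows $S(o,w_i)$. So we can split $T\setminus T_0$ into sets $T_1,\dots,T_N$, with $x_z\in S(o,w_i)$ for $z\in T_i$. These sets are empty if $j=1$.

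Suppose that $T_i$ is non-empty, with $i\geq 1$. By the induction hypothesis, applied to $o$, $w_i$ and $T_i$,
$$\bigcup_{z\in T_i}\ww(fw_i|fo,z)=\ww(fw_i|q_i)$$
for some $q_i\in I(fo,fw_i)$ with $\dist(q_i,fw_i)\leq\beta$. For $z\in T_i$, no wall separates $q_i$ from both $fo$ and $z$. Indeed, by convexity such a wall would have $fw_i$ on the side of $q_i$, so it would belong to the left-hand side and not to the right-hand side. It follows that
$$\ww(fw|fo,z)\subseteq\ww(fw|fo,q_i)\qquad\text{for all }z\in T_i.$$
The point $q_i$ is within $\kappa$ of $ft$ for some $t\in[o,w_i]$, and $\dist(t,w_i)\leq\kappa(\beta+2\kappa)=L-1$. So $\dist(o,t)\geq\dist(o,w)+1$, and $t\in S(o,w)$. By \eqref{eq:onepoint}, the set $\ww(fw|fo,q_i)$ has measure at most $4\kappa$.

The union in \eqref{eq:claim} is therefore contained in a union of at most $e^{C_1L}$ members of $\cA(fo,fw)$, each of measure at most $4\kappa$. By Lemma \ref{lem:unions} with $R=4\kappa$ and $\eta=1/(2\kappa C_1)$, its measure is at most $L/(2\kappa)+C$, where $C$ does not depend on $L$. We fix $L$ so large that this is at most $\beta$. This proves \eqref{eq:claim}.

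Since $O$ is countable, \eqref{eq:claim} also holds for $T=O_f(S(o,w))$. So, outside a set of measure at most $\beta$, the walls of $\ww(fo|fw)$ have all of $O_f(S(o,w))$ on the side of $fw$. The same holds with $o$ and $w$ exchanged. It suffices to choose $\ell$ with $\ell/\kappa-\kappa>2\beta$.
\end{proof}

\section{The complex hyperbolic factors.}\label{sec:complex}

Let $\BB$ be the unit ball of $\C^n$, $n\geq2$, with the complex hyperbolic metric and its K\"ahler form $\omega$. Let $Y$ be a symmetric space, possibly a point. Suppose that $\Gamma$ acts geometrically on $X=\BB\times Y$ by products of isometries of the factors, holomorphic on $\BB$. Fix a smooth compactly supported function $\chi\geq0$ on $X$ with $\sum_{\gamma\in\Gamma}\chi\circ\gamma=1$. Suppose that $\Gamma$ also acts on a $\sigma$-finite measure space $(\hh,\mu)$, preserving the measure.

\begin{notation}
For a function $v(x,y,h)$ on $\BB\times Y\times\hh$, let $\sP v$ be its average in the variable $x$ over hyperbolic balls of radius one, and write $v'=v(x',y,h)$. For a $\Gamma$-invariant function $\Theta(x,x',y,h)$, let $\langle\Theta\rangle$ be obtained by averaging over $x'\in B(x,1)$, multiplying by $\chi(x,y)$, and integrating over $X\times\hh$. The \emph{energy} of an invariant function $v$ is $\cE(v)=\langle(v'-v)^2\rangle$.
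\end{notation}

The quantity $\langle\Theta\rangle$ does not change if $x$ and $x'$ are exchanged in $\Theta$. To see this, multiply the integrand by $\sum_\gamma\chi(\gamma(x',y))=1$ and change variables by $\gamma$ in each term.

\begin{prop}\label{prop:nocuts}
Let $\psi:X\times\hh\to[0,1]$ be measurable, $\Gamma$-invariant, continuous on $X$ and of finite energy. Let $U_0,U_1$ be open subsets of the closed ball $\overline\BB$, both meeting the sphere $\partial\BB$. Then the set
$$\Omega=\{(y,h):\ \psi(\cdot,y,h)=0\text{ on }U_0\cap\BB\ \text{ and }\ \psi(\cdot,y,h)=1\text{ on }U_1\cap\BB\}$$
has measure zero in $Y\times\hh$.
\end{prop}

\begin{proof}
\emph{Step 1: a harmonic function.} Let $v$ be bounded, invariant and of finite energy, and let $\theta=\sP v-v$. Then $\langle\theta^2\rangle\leq\cE(v)$. By symmetry we have $\cE(\theta)\leq4\langle\theta^2\rangle$ and
$$\langle(v'-v)\theta\rangle=\langle\theta^2\rangle=-\langle(v'-v)\theta'\rangle.$$
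Hence $\cE(\sP v)=\cE(v)-4\langle\theta^2\rangle+\cE(\theta)\leq\cE(v)$.

Let $u$ be a weak-$*$ cluster point in $L^\infty(X\times\hh)$ of the averages $\frac1N\sum_{j<N}\sP^j\psi$. It is invariant, takes values in $[0,1]$ and satisfies $\sP u=u$. The energy is convex and weak-$*$ lower semicontinuous, so $\cE(u)\leq\cE(\psi)$. By Furstenberg \cite[\S4]{Fur}, a bounded function on a symmetric space of non-compact type is harmonic as soon as it is fixed by averaging against one absolutely continuous radial probability measure. So we may assume that $u(\cdot,y,h)$ is harmonic on $\BB$ for almost every $(y,h)$.

\emph{Step 2: it is pluriharmonic.} All derivatives below are taken in the variable $x$. By the interior estimates for harmonic functions, $|\nabla u|^2+|\nabla^2u|^2$ is at most a constant times the average of $(u'-u)^2$ over $B(x,1)$. By finiteness of the energy and invariance, it is integrable on $X_0\times\hh$ for every compact $X_0\subseteq X$. Consider the invariant form $\alpha=d^cu\wedge dd^cu\wedge\omega^{n-2}$. The real $(1,1)$-form $dd^cu$ has trace zero, so its eigenvalues satisfy $\sum_{i\neq j}\lambda_i\lambda_j=-\sum\lambda_i^2$. Thus
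$$d\alpha=(dd^cu)^2\wedge\omega^{n-2}=-c_n\,|dd^cu|^2\,\omega^n,\qquad c_n>0.$$
Apply Stokes' theorem on $\BB$, integrate over $Y\times\hh$, and use invariance:
$$\int\chi\,d\alpha=-\int d\chi\wedge\alpha=-\sum_\gamma\int(\chi\circ\gamma)\,d\chi\wedge\alpha=-\int\chi\;d\Big(\sum_\gamma\chi\circ\gamma^{-1}\Big)\wedge\alpha=0.$$
Hence $u(\cdot,y,h)$ is pluriharmonic for almost every $(y,h)$.

\emph{Step 3: boundary values.} For $i=0,1$, choose a non-zero continuous function on $\partial\BB$ that is non-negative, is positive outside $U_i$, and vanishes on a non-empty open set $V_i$. Its invariant Poisson integral $v_i$ is harmonic and positive on $\BB$, and continuous on $\overline\BB$ \cite[\S3.3]{Rud}. After rescaling, $v_i\geq1$ on the compact set $\overline\BB\setminus U_i$. For $(y,h)\in\Omega$ we then have $1-v_1\leq\psi(\cdot,y,h)\leq v_0$. Since $\sP v_i=v_i$, these inequalities pass to $\sP^j\psi$, and then to $u(\cdot,y,h)$ for almost every $(y,h)\in\Omega$.

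If $\Omega$ had positive measure, we would thus obtain a pluriharmonic function $u:\BB\to[0,1]$ tending to $0$ along $V_0$ and to $1$ along $V_1$. As $n\geq2$, a complex line tangent to the sphere at a point of $V_0$, pushed slightly inwards, meets $\BB$ in a disc whose boundary lies in $V_0$. On this disc $u$ is harmonic with zero boundary values, so it vanishes. By the minimum principle $u=0$ on $\BB$, which contradicts its behaviour along $V_1$.
\end{proof}

To apply Proposition \ref{prop:shadows} in a product, we need to know that the factors are straight. A \emph{coarse median} on a metric space \cite{Bow,FS} is a symmetric ternary operation $c$ with $c(x,x,y)=x$, which is coarsely Lipschitz and satisfies $c(c(x,p,y),p,z)=c(x,p,c(y,p,z))$ up to bounded error. A hyperbolic space is \emph{bushy} if every point is uniformly close to the centre of an ideal triangle, as is the case for rank one symmetric spaces.

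\begin{thm}[Fioravanti--Sisto {\cite[Theorem A]{FS}}]\label{thm:FS}
On a finite product of bushy geodesic hyperbolic spaces, any two coarse medians are at bounded distance from each other.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:lattices}]
Suppose first that all the factors of $X$ are real hyperbolic spaces $\HH^{n_i}$. By \cite[Corollary 1.3 and \S5]{CD}, the completion of $\mm(\HH^{n_i})$ is a proper median space at finite Hausdorff distance from $\HH^{n_i}$. So $\Gamma$ acts geometrically on the $\ell^1$-product of these completions.

Conversely, suppose that $\Gamma$ acts geometrically on a median space $M$. After passing to a subgroup of finite index, $\Gamma$ maps with finite kernel onto a uniform lattice of $G=\Isom(X)^\circ$. A proper action on a median space implies the Haagerup property \cite{CDH}. This property passes to quotients by finite normal subgroups, and from a lattice to the ambient group \cite[\S6.1]{CCJJV}. So no simple factor of $G$ has Property (T), and each factor of $X$ is a real or complex hyperbolic space \cite{BHV}. Assume for a contradiction that $X=\BB\times Y$ as above, with $n\geq2$.

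Fix $z_0\in X$ and $p_0\in M$, and let $O=\Gamma p_0$. By Lemma \ref{lem:svarc}, $M$ is uniformly totally bounded, and there is a quasi-isometry $\Phi:X\to M$ with $\Phi(\gamma z_0)$ uniformly close to $\gamma p_0$. Transported by $\Phi$, the median of $M$ is within bounded distance of a coarse median on $X$. Another coarse median $c$ on $X$ is obtained by taking centres of geodesic triangles in each factor. By Theorem \ref{thm:FS}, the points $m(\Phi z_1,\Phi z_2,\Phi z_3)$ and $\Phi(c(z_1,z_2,z_3))$ are uniformly close.

Take $z_1=(x,y)$ and $z_2=(x',y)$, and let $z_3$ range over $X$. Up to bounded Hausdorff distance, the points $m(\Phi z_1,\Phi z_2,\Phi z_3)$ fill the interval $I(\Phi z_1,\Phi z_2)$, and the points $c(z_1,z_2,z_3)$ fill $[x,x']\times\{y\}$. So there is $\kappa$ such that all the maps $f_y=\Phi(\cdot,y):\BB\to M$ are $\kappa$-straight. We enlarge $\kappa$ so that $O$ has at most $e^{\kappa r}$ points in each ball of radius $r\geq1$, and so that
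\begin{equation}\label{eq:support}
\chi(\gamma^{-1}z)\neq0\quad\Longrightarrow\quad\dist(\gamma p_0,\Phi z)\leq\kappa.
\end{equation}

Let $\ww_O$ be the set of walls of $M$ separating two points of $O$, and let $\hh$ be the set of their half-spaces. Identify $\hh$ with $\ww_O\times\{0,1\}$ by recording whether a half-space contains $p_0$, and give it the product of $\mu$ and the counting measure. This measure is $\sigma$-finite. It is $\Gamma$-invariant, because replacing $p_0$ by $\gamma p_0$ only exchanges the two labels over the measurable set $\ww(p_0|\gamma p_0)$. Define
$$\psi(z,h)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}z)\,\mathbf 1_h(\gamma p_0).$$
This function is invariant, continuous in $z$, and takes values in $[0,1]$. The integrand defining $\cE(\psi)$ vanishes unless $h$ separates two points of a fixed finite subset of $O$, so $\cE(\psi)<\infty$.

Choose $o,w\in\BB$ at distance at least the constant $\ell$ of Proposition \ref{prop:shadows}. The shadows $S(w,o)$ and $S(o,w)$ are the traces on $\BB$ of open subsets $U_0$ and $U_1$ of $\overline\BB$ that meet the sphere. For every $y\in Y$, that proposition gives a set of positive measure of half-spaces $h$ that contain $O_{f_y}(S(o,w))$ and are disjoint from $O_{f_y}(S(w,o))$. For such $h$, by \eqref{eq:support}, the function $\psi(\cdot,y,h)$ equals $1$ on $U_1\cap\BB$ and $0$ on $U_0\cap\BB$. By Fubini's theorem the set $\Omega$ has positive measure, contradicting Proposition \ref{prop:nocuts}.
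\end{proof}

\end{document}
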